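\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{redrule}{Reduction Rule}

\DeclareMathOperator{\OPT}{OPT}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\prob}[1]{\textup{\textsc{#1}}}
\newcommand{\pprob}[2]{\textup{\textsc{#1}[#2]}}
\newcommand{\degpar}{$\#v,\deg(v)\neq 2$}

\title{Boundaried Kernelization via K\H{o}nig's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A boundaried kernelization shrinks one part of a graph in a way that is
correct no matter what is attached to the boundary of that part. Antipov and
Kratsch [WG 2025] introduced this notion and obtained polynomial size bounds
for several covering, path, and cycle problems.

We give a short proof of their theorem that relies only on K\H{o}nig's theorem
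and augmenting paths. The main step shows that a boundary vertex with many
neighbors in a forest has an edge that can be deleted. All size bounds are
retained, and the one for \prob{Vertex Cover} parameterized by a feedback
vertex set drops from cubic to quadratic. This also improves the regular
kernelization of Jansen and Bodlaender for that problem.
\end{abstract}

\section{Introduction}
We give an elementary proof of the main positive result on \emph{boundaried
kernelization}, a model of local preprocessing due to Antipov and
Kratsch~\cite{AK}. The input in this model is a graph $G$, a boundary
$B\subseteq V(G)$, and a set $X$ of $k$ vertices that witnesses some structure,
e.g., a feedback vertex set. The task is to replace $G$ by a graph of size
polynomial in $|B|+k$ that behaves like $G$ whenever another graph is glued
to~$B$.

The proof in~\cite{AK} adapts a known kernelization for each problem and
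inherits its machinery. The hardest case is \pprob{Vertex Cover}{fvs}. There,
crowns are first removed exhaustively, so that the forest can be given a
perfect matching. Five more rules, phrased in terms of chunks, conflicts, and
blockable pairs, follow. The size bound is then taken from the extremal
analysis of conflict structures by Jansen and Bodlaender~\cite{JB}. The case of
\pprob{Feedback Vertex Set}{fvs} rests on Gallai's path-packing theorem and the
expansion lemma, both taken from Thomass\'e~\cite{Tho}.

\paragraph{Our work.}
We prove \cite[Theorem~1]{AK} in the following explicit form, using none of
these tools. The last column shows the bounds obtained in~\cite{AK}.

\begin{theorem}\label{thm:main}
Each problem below admits a polynomial boundaried kernelization with at most
the stated number of vertices, where $b=|B\cup X|\le |B|+k$.
\begin{center}\upshape
\begin{tabular}{lll}
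Problem & Vertices & In~\cite{AK}\\\hline
\pprob{Vertex Cover}{vc} & $2b$ & $2(|B|+k)$\\
\pprob{Vertex Cover}{fvs} & $4b^2+b$ & $\Oh((|B|+k)^3)$\\
\pprob{Feedback Vertex Set}{fvs} & $10b^2+b$ & $\Oh((|B|+k)^2)$\\
\pprob{Long Cycle/Path}{vc} & $(b+1)^2+b$ & $\Oh((|B|+k)^2)$\\
\pprob{Hamiltonian Cycle/Path}{vc} & $2b+2$ & $\Oh(|B|+k)$\\
\pprob{Hamiltonian Cycle/Path}{\degpar} & $4b+6$ & $\Oh(|B|+k)$
\end{tabular}
\end{center}
\end{theorem}

The new ingredient is a single rule for \prob{Vertex Cover}
(Reduction Rule~\ref{rr:vcedge}): if a vertex of $B\cup X$ has more than $b$
neighbors in one color class of the remaining forest, then a matching
computation finds an edge to one of them that can be deleted. Once only
$\Oh(b^2)$ edges leave the forest, it suffices to remove vertices of degree at
most two and to count leaves. Thus \prob{Vertex Cover} and \prob{Feedback
Vertex Set} follow the same plan. Every use of matchings in the paper goes
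through one immediate consequence of K\H{o}nig's theorem
(Lemma~\ref{lem:konig}).

An empty boundary gives a regular kernelization. To our knowledge, the best
previous bound for this problem was the $\Oh(k^3)$ vertices of~\cite{JB}.

\begin{theorem}\label{thm:regular}
\pprob{Vertex Cover}{fvs} admits a kernelization with at most $4k^2+k$
vertices and $\Oh(k^2)$ edges.
\end{theorem}

The lower bounds and the application to treedepth in
\cite[Theorems~2 and~3]{AK} are separate results, which we do not revisit.

\paragraph{Related work.}
Our exchange arguments are crown arguments in the sense of Chor et
al.~\cite{CFJ} and Abu-Khzam et al.~\cite{AFLS}, and degree-two folding is
taken from Chen et al.~\cite{CKJ}. The exchange in Lemma~\ref{lem:fallback} is
the one behind the first two rules of Jansen and Bodlaender~\cite{JB}. The
closest precedent for Reduction Rule~\ref{rr:vcedge} that we know is an edge
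deletion rule of Butz et al.\ (see \cite[Forward Rule~B.11]{FFNN}), whose proof
exchanges one vertex where ours exchanges a crown.

For \prob{Feedback Vertex Set} we follow Thomass\'e's
strategy~\cite{Tho} of finding either a flower or an expansion. Given the
forest, a standard greedy argument replaces Gallai's theorem; a known feedback
vertex set is used for degree reduction also in, e.g.,~\cite{ALMS}. Our rules
create no loops or parallel edges. The rules for paths and cycles are variants
of those of Bodlaender et al.~\cite{BJK} and of~\cite{AK}; ordered pairs let one
rule handle paths, cycles, and $4$-cycles together. In later work, Antipov and
Kratsch~\cite{AK2} use matroid techniques to get randomized boundaried
kernelizations, among others for \prob{Vertex Cover} parameterized by an odd
cycle transversal.

\paragraph{Organization.}
Section~\ref{sec:prelim} recalls what we need about matchings, and
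Section~\ref{sec:bk} sets up the model. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:upper}, and Theorem~\ref{thm:regular} in
Section~\ref{sec:regular}. Section~\ref{sec:conclusion} has closing remarks.

\section{Preliminaries}\label{sec:prelim}
\paragraph{Graphs and graph problems.}
All graphs are finite and simple; parallel edges arising from a contraction are
merged. We write $\OPT(G)$ for the optimum value on $G$ of the problem at hand.
The problems are listed in Appendix~\ref{app:problems}. An instance comes with
a set $X\subseteq V(G)$, and the parameter is $k=|X|$. This set is a vertex
cover for [vc], a feedback vertex set for [fvs], and a set containing all
vertices of degree other than two for [\degpar].

\paragraph{Matchings.}
Let $\nu(J)$ be the size of a maximum matching in $J$. We use two textbook facts
(see \cite[Chapter~16]{Sch}). A matching is maximum if and only if it has no
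augmenting path (Berge). In a bipartite graph $J$, a minimum vertex cover has
size $\nu(J)$ (K\H{o}nig), and both it and a maximum matching can be found in
polynomial time.

\begin{lemma}\label{lem:konig}
Let $J$ be a bipartite graph with sides $A$ and $Y$, a maximum matching $M$,
and a minimum vertex cover $C$. Put $A^*=A\cap C$ and $Y^*=Y\setminus C$. Then
$N_J(Y^*)\subseteq A^*$, the matching $M$ matches $A^*$ into $Y^*$, and $Y^*$
contains all unmatched vertices of $Y$.
\end{lemma}
\begin{proof}
The first claim holds because $C$ is a vertex cover. As $|C|=|M|$, every vertex
of $C$ is matched and every edge of $M$ has exactly one end in $C$. This gives
the other two claims.
\end{proof}

\section{Boundaried kernelization}\label{sec:bk}
A \emph{boundaried graph} $G_B$ is a graph $G$ with a set $B\subseteq V(G)$. If
$G$ and $H$ share exactly the vertices of $B$, then their \emph{gluing}
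$G_B\oplus H_B$ is the union of the two graphs. We call $G_B$ and $G'_B$
\emph{gluing equivalent} for an optimization problem, with \emph{offset}
$\Delta\in\mathbb{Z}$, if
\[
\OPT(G_B\oplus H_B)=\OPT(G'_B\oplus H_B)+\Delta\qquad\text{for all }H_B.
\]
For a decision problem, the two gluings must have the same answer for all $H_B$.

\begin{definition}[\cite{AK}]
A \emph{polynomial boundaried kernelization} takes $G_B$ and $X$ and computes,
in polynomial time, a gluing equivalent $G'_B$ of size polynomial in $|B|+|X|$,
a set $X'\subseteq V(G')$ of the same kind as $X$, and, for optimization
problems, the offset.
\end{definition}

As in~\cite{AK}, we may add $X$ to the boundary. Indeed, adding the vertices of
$X\setminus B$ to $H$ as isolated boundary vertices does not change the gluing.
So equivalence for $B\cup X$ implies equivalence for $B$, with the same offset.
From now on, let
\[
X\subseteq B,\qquad b=|B|,\qquad R=V(G)\setminus B,\qquad F=G[R].
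\]
Depending on the parameter, $F$ is edgeless, $F$ is a forest, or all vertices
of $R$ have degree two in $G$. Our rules preserve this property and never
change $G[B]$, so we can always output $X'=B$.

A rule turning $G$ into $G'$ is \emph{gluing safe} if $G_B$ and $G'_B$ are
gluing equivalent. Its offset is $0$ unless we say otherwise, and offsets of
successive rules add up. In proofs of safeness we fix an arbitrary $H_B$ and
write $\hG=G_B\oplus H_B$ and $\hG'=G'_B\oplus H_B$. Vertices of $R$ have the
same neighbors in $\hG$ as in $G$. If a rule for one of our optimization
problems only deletes vertices or edges, then $\OPT(\hG')\le\OPT(\hG)$, so for
offset $0$ it remains to show $\OPT(\hG)\le\OPT(\hG')$.

The next two lemmas serve both problems with parameter [fvs].

\begin{lemma}\label{lem:fallback}
Consider \prob{Vertex Cover} or \prob{Feedback Vertex Set}, and let $G'$ arise
from $G$ by deleting an edge. If a solution $S$ for $\hG'$ has at least
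$b+\OPT(F)$ vertices in $V(G)$, then $\OPT(\hG)\le|S|$.
\end{lemma}
\begin{proof}
The graph $\hG-B$ is the disjoint union of $F$ and $H-B$, and $S\setminus V(G)$
is a solution for $H-B$. Adding $B$ and an optimum solution for $F$ to
$S\setminus V(G)$ gives a solution for $\hG$ of size at most $|S|$.
\end{proof}

Call a vertex of $R$ \emph{inner} if it has no neighbor in $B$.

\begin{lemma}\label{lem:count}
If $F$ is a forest, at most $m$ edges join $B$ and $R$, and all inner vertices
have degree at least three, then $|R|\le 2m$.
\end{lemma}
\begin{proof}
Vertices of degree at most two in $F$ are not inner, so there are at most $m$
of them. The number of other vertices of the forest is at most its number of
leaves, hence also at most $m$.
\end{proof}

\section{Upper bounds}\label{sec:upper}
Theorems~\ref{thm:vcvc} to~\ref{thm:ham} below together form
Theorem~\ref{thm:main}. Each application of a rule takes polynomial time and
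decreases $|V(G)|+|E(G)|$, so all algorithms run in polynomial time.

\subsection{Vertex Cover[vc]}
Here $R$ is independent. Let $J$ be the bipartite graph of all edges between
$A=B$ and $Y=R$, and let $M$ be a maximum matching of $J$.

\begin{redrule}\label{rr:vcvc}
Delete the vertices of $R$ that are not matched by $M$.
\end{redrule}
\begin{proof}[Proof of gluing safeness]
Take $A^*$ and $Y^*$ from Lemma~\ref{lem:konig}. For a vertex cover $S$ of
$\hG'$, let $S'=(S\setminus Y^*)\cup A^*$. Edges of $\hG$ that meet $Y^*$ are
covered by $A^*$. All others belong to $\hG'$ and are covered by
$S\setminus Y^*$. Since $S$ covers $M$, each vertex of $A^*\setminus S$ has its
partner in $S\cap Y^*$. Hence $|S'|\le|S|$.
\end{proof}

At most $b$ vertices of $R$ remain, which proves the following.

\begin{theorem}\label{thm:vcvc}
\pprob{Vertex Cover}{vc} has a boundaried kernelization with at most $2b$
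vertices.
\end{theorem}

\subsection{Vertex Cover[fvs]}
Now $F$ is a forest; fix a bipartition $(U,W)$ of it. Suppose that some
$x\in B$ has a set $P$ of $b+1$ neighbors in $U$. Let $J$ be the bipartite
graph with sides $U\cup B$ and $W$ that contains all edges of $G$ incident
with~$W$. Note that $F$ is a subgraph of $J$, and that $J$ has no edge between
$x$ and $P$.

\begin{redrule}\label{rr:vcedge}
Choose $v\in P$ maximizing $\nu(J-(P\setminus\{v\}))$ and delete the edge $xv$.
\end{redrule}
\begin{proof}[Proof of gluing safeness]
Let $S$ be a vertex cover of $\hG'$; in particular, $S$ covers $J$. If
$x\in S$, then $S$ covers $\hG$. So assume $x\notin S$, which forces
$P\setminus\{v\}\subseteq S$. Let $M$ be a maximum matching of $J-P$.

Suppose first that $M$ is also maximum in $J$. Then $|M|\ge\nu(F)=\OPT(F)$. The
set $S$ contains the $b$ vertices of $P\setminus\{v\}$ and, outside $P$, an end
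of each edge of $M$. Lemma~\ref{lem:fallback} gives $\OPT(\hG)\le|S|$.

Otherwise $J$ has an $M$-augmenting path, and this path must meet $P$. The
vertices of $P$ are unmatched and lie on one side of $J$, so the path contains
exactly one of them. By the choice of $v$, the graph
$J'=J-(P\setminus\{v\})$ therefore has a matching $M'$ of size $|M|+1$. Adding
$v$ to a minimum vertex cover of $J-P$ gives a vertex cover $C$ of $J'$ of the
same size $|M|+1$. Thus $M'$ is maximum and $C$ is minimum. Apply
Lemma~\ref{lem:konig} to $J'$, $M'$, and $C$ with $Y=W$, and note that
$v\in A^*$.

Let $S'=(S\setminus Y^*)\cup A^*$. This set contains $A^*\cup P$, and hence $v$
and all neighbors of $Y^*$ in $\hG$. So it covers $xv$ and the edges that meet
$Y^*$. All other edges of $\hG$ are covered by $S\setminus Y^*$. Each vertex of
$A^*\setminus S$ has its $M'$-partner in $S\cap Y^*$, so $|S'|\le|S|$.
\end{proof}

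The rule applies equally with $U$ and $W$ swapped. What is left is handled by
the usual rules for low degree.

\begin{redrule}\label{rr:vclow}
Let $v$ be an inner vertex. If it has degree zero, delete it. If it has degree
one, delete it and its neighbor, with offset~$1$. If it has degree two,
contract both of its edges, with offset~$1$.
\end{redrule}
\begin{proof}[Proof of gluing safeness]
Degree zero is trivial, and for degree one some minimum vertex cover of $\hG$
contains the neighbor. For degree two, the neighbors $u,w\in R$ of $v$ are
nonadjacent because $F$ is a forest. In a cover containing $v$ and one of
$u,w$, we can replace $v$ by the other. So some minimum vertex cover meets
$\{u,v,w\}$ in $\{v\}$ or in $\{u,w\}$. Covers of these two kinds correspond to
the covers of $\hG'$ that avoid, respectively contain, the new vertex, and the
latter are smaller by one.
\end{proof}

\begin{theorem}\label{thm:vcfvs}
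\pprob{Vertex Cover}{fvs} has a boundaried kernelization with at most $4b^2+b$
vertices and $\Oh(b^2)$ edges.
\end{theorem}
\begin{proof}
Apply Reduction Rule~\ref{rr:vcedge} until every vertex of $B$ has at most $b$
neighbors in each of $U$ and $W$. Then at most $2b^2$ edges join $B$ and $R$.
Next, exhaust Reduction Rule~\ref{rr:vclow}. This keeps $F$ a forest and does
not increase the number of such edges, so $|R|\le4b^2$ by
Lemma~\ref{lem:count}. There are at most $\binom b2+2b^2+4b^2$ edges.
\end{proof}

\subsection{Feedback Vertex Set[fvs]}
Again $F$ is a forest, and we first bound the number of edges between $B$
and~$R$.

\begin{lemma}\label{lem:greedy}
Given $P\subseteq R$, one can find in polynomial time a set $K\subseteq R$ and
$|K|$ vertex-disjoint paths in $F$, each with two distinct ends in $P$, such
that every component of $F-K$ has at most one vertex in $P$.
\end{lemma}
\begin{proof}
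Root the trees of $F$. As long as possible, take a deepest vertex $r$ whose
current subtree contains two vertices of $P$. Record the path between them, put
$r$ into $K$, and remove the subtree. The paths lie in different removed
subtrees, so they are disjoint. Each component of $F-K$ either was the subtree
of a child of some $r$ when $r$ was chosen, or is left over at the end. In both
cases it has at most one vertex in $P$.
\end{proof}

Suppose that $P=N(x)\cap R$ has more than $5b$ vertices for some $x\in B$, and
apply Lemma~\ref{lem:greedy}. One of the next two rules deletes an edge $xv$
with $v\in P$. In both proofs, $S$ is a feedback vertex set of $\hG'$. We may
assume $x\notin S$, since otherwise $S$ is also a solution for $\hG$.

\begin{redrule}\label{rr:flower}
If $|K|\ge b$, fix $b$ of the paths, choose $v\in P$ that is an end of none of
them, and delete $xv$.
\end{redrule}
\begin{proof}[Proof of gluing safeness]
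Each of the $b$ paths forms a cycle with $x$ in $\hG'$, so $|S\cap R|\ge b$. As
$\OPT(F)=0$, Lemma~\ref{lem:fallback} applies.
\end{proof}

If $|K|<b$, let $Z=K\cup(B\setminus\{x\})$, and let $Y$ be the set of
components of $F-K$ that meet $P$. Each of these trees has exactly one edge to
$x$, and its other neighbors lie in $Z$. Form a bipartite graph $J$ with sides
$A=Z\times\{1,2\}$ and $Y$ by joining $(z,i)$ to all trees in which $z$ has a
neighbor. Let $M$ be a maximum matching of $J$. Since
$|Y|=|P\setminus K|>4b>|A|$, some tree $T\in Y$ is unmatched.

\begin{redrule}\label{rr:fvscrown}
If $|K|<b$, delete the edge $xv$ between $x$ and $T$.
\end{redrule}
\begin{proof}[Proof of gluing safeness]
Take $Y^*$ from Lemma~\ref{lem:konig}, so $T\in Y^*$. Let $D$ be the set of all
vertices of trees in $Y^*$, let $Z^*=N(D)\cap Z$, and put
$S'=(S\setminus D)\cup Z^*$.

For $z\in Z^*$, both copies of $z$ are matched to trees in
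$Y^*\setminus\{T\}$. There is a cycle in $\hG'$ that runs from $x$ through one
of these trees to $z$, and back through the other. So if $z\notin S$, then $S$
meets one of the two trees. Different vertices $z$ use different trees, whence
$|S'|\le|S|$.

In $\hG-S'$, each tree of $Y^*$ is attached to the rest only by its edge to
$x$. Hence a cycle of $\hG-S'$ would avoid $D$, and with it the edge $xv$ and
the set $S$. It would be a cycle of $\hG'-S$, which is impossible.
\end{proof}

\begin{redrule}\label{rr:fvslow}
Let $v$ be an inner vertex. If it has degree at most one, delete it. If it has
degree two, replace it by an edge between its neighbors.
\end{redrule}
\begin{proof}[Proof of gluing safeness]
In the first case $v$ is on no cycle. In the second, its neighbors are
nonadjacent, so the cycles of $\hG$ and $\hG'$ are the same up to omitting $v$.
Moreover, in any solution $v$ can be replaced by one of its neighbors.
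\end{proof}

\begin{theorem}\label{thm:fvs}
\pprob{Feedback Vertex Set}{fvs} has a boundaried kernelization with at most
$10b^2+b$ vertices.
\end{theorem}
\begin{proof}
Exhausting Reduction Rules~\ref{rr:flower} and~\ref{rr:fvscrown} leaves at most
$5b^2$ edges between $B$ and $R$. Reduction Rule~\ref{rr:fvslow} keeps these
edges and keeps $F$ a forest. Once it is exhausted, $|R|\le10b^2$ by
Lemma~\ref{lem:count}.
\end{proof}

\subsection{Long Cycle[vc] and related problems}
Let $R$ be independent, and let $\bot$ be a new symbol. Form a bipartite graph
$J$ with sides $A=(B\cup\{\bot\})^2$ and $Y=R$ by joining the ordered pair
$(p,q)$ to $v$ whenever $p,q\in N(v)\cup\{\bot\}$. Let $M$ be a maximum
matching of $J$. The following rule works for both \prob{Long Cycle} and
\prob{Long Path}.

\begin{redrule}\label{rr:long}
Delete the vertices of $R$ that are not matched by $M$.
\end{redrule}
\begin{proof}[Proof of gluing safeness]
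Take $A^*$ and $Y^*$ from Lemma~\ref{lem:konig}, and orient a given path or
cycle of $\hG$. For each $v\in Y^*$ on it, let $a_v$ be the pair of its
predecessor and successor, with $\bot$ for a missing one. These pairs are
distinct, as their first entries are, and they lie in $N_J(Y^*)\subseteq A^*$.
Simultaneously replace each such $v$ by the $M$-partner of $a_v$. The partners
are distinct matched vertices of $Y^*$ with the required neighbors. The
vertices that we did not replace lie outside $Y^*$, so they are not deleted and
differ from the partners. We obtain a path, respectively cycle, of the same
length in $\hG'$.
\end{proof}

At most $|A|=(b+1)^2$ vertices of $R$ remain, which gives the next theorem.

\begin{theorem}\label{thm:long}
\pprob{Long Cycle}{vc} and \pprob{Long Path}{vc} have boundaried kernelizations
with at most $(b+1)^2+b$ vertices.
\end{theorem}

The last two rules work for both \prob{Hamiltonian Cycle} and
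\prob{Hamiltonian Path}.

\begin{redrule}\label{rr:tough}
If $F$ has more than $b+2$ components, delete all but $b+2$ of them.
\end{redrule}
\begin{proof}[Proof of gluing safeness]
Removing $b$ vertices from a path or cycle leaves at most $b+1$ components.
Both $\hG-B$ and $\hG'-B$ have more, so both $\hG$ and $\hG'$ are no-instances.
\end{proof}

\begin{redrule}\label{rr:contract}
If $u,v\in R$ are adjacent, have degree two, and have no common neighbor,
contract $uv$.
\end{redrule}
\begin{proof}[Proof of gluing safeness]
The new vertex has degree two. Replacing it by $u$ and $v$ in a suitable order
turns a Hamiltonian cycle or path of $\hG'$ into one of $\hG$. Conversely, a
Hamiltonian cycle or path of $\hG$ that uses $uv$ contracts to one of $\hG'$.
Every Hamiltonian cycle uses $uv$. A Hamiltonian path that avoids $uv$ has ends
$u$ and $v$, so it closes to a Hamiltonian cycle. Then $\hG'$ has a Hamiltonian
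cycle, and hence a Hamiltonian path.
\end{proof}

\begin{theorem}\label{thm:ham}
\prob{Hamiltonian Cycle} and \prob{Hamiltonian Path} have boundaried
kernelizations with at most $2b+2$ vertices for \textup{[vc]}, and with at most
$4b+6$ vertices for \textup{[\degpar]}.
\end{theorem}
\begin{proof}
For [vc], the components of $F$ are single vertices, and Reduction
Rule~\ref{rr:tough} gives $|R|\le b+2$. For the other parameter, first exhaust
Reduction Rule~\ref{rr:contract}. Now every edge of $F$ lies in a triangle of
$G$. As all vertices of $R$ have degree two, every component of $F$ has at most
three vertices. Reduction Rule~\ref{rr:tough} then gives $|R|\le3(b+2)$.
\end{proof}

\section{Improved kernelization for VC[fvs]}\label{sec:regular}
\begin{proof}[Proof of Theorem~\ref{thm:regular}]
We are given $G$ and a feedback vertex set $X$ of size $k$, and ask whether
$\OPT(G)\le\ell$. Apply Theorem~\ref{thm:vcfvs} with $B=X$. Gluing the edgeless
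graph on $X$ shows that $\OPT(G)=\OPT(G')+\Delta$. If $\ell<\Delta$, return a
fixed no-instance. Otherwise return $G'$, the set $X$, and the target
$\min\{\ell-\Delta,|V(G')|\}$.
\end{proof}

The output takes $\Oh(k^2\log k)$ bits, and the exponent is best possible
unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. Indeed, Dell and van
Melkebeek~\cite{DvM} show that, barring this containment, $n$-vertex instances
of \prob{Vertex Cover} cannot be compressed in polynomial time to
$\Oh(n^{2-\varepsilon})$ bits for any $\varepsilon>0$, and one may always take
$X=V(G)$.

\section{Conclusion}\label{sec:conclusion}
The boundaried kernelizations of~\cite{AK} all follow from bipartite matching
and elementary rules. For \pprob{Vertex Cover}{fvs}, the simplification and the
better bound have the same source: we thin out the edges at the boundary before
touching the forest.

Reduction Rule~\ref{rr:vcedge} uses only that $F$ is bipartite. So also for an
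odd cycle transversal it reduces the number of edges between $B$ and $R$ to at
most $2b^2$, deterministically. Is there a similar rule when $F$ has bounded
treedepth, and can it close the gap that remains in~\cite{AK} for that
parameter?

\appendix
\section{Problem definitions}\label{app:problems}
The input of each problem is a graph $G$.
\begin{itemize}
\item \prob{Vertex Cover}: minimize the size of a vertex set that meets every
edge.
\item \prob{Feedback Vertex Set}: minimize the size of a vertex set that meets
every cycle.
\item \prob{Long Cycle}, \prob{Long Path}: maximize the number of edges of a
cycle, respectively path. The optimum is $-\infty$ if there is none.
\item \prob{Hamiltonian Cycle}, \prob{Hamiltonian Path}: decide whether some
cycle, respectively path, contains every vertex.
\end{itemize}

\end{document}
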